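\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\D{\Delta}

\begin{document}

\title[Ground states at the two ends of the range]{Ground states of the static
Schr\"odinger-Poisson-Slater problem at the two ends of the range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
$$-\Delta u+\Big(u^2\star\frac{1}{4\pi|x|}\Big)u=\mu|u|^{p-1}u\quad\mbox{in }\R^3,$$
which is known to have ground states for $2<p<5$. We show that they also exist
in the scale invariant case $p=2$, with no symmetry constraint. Equivalently, the
best constant in the Coulomb-Sobolev inequality of P.-L. Lions is attained. For
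$p$ close to $5$ we prove that the ground state is radial and unique up to
translations and sign. We also find the exact decay rate of the ground states
for $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

The static Schr\"odinger-Poisson-Slater equation
\begin{equation}\label{eq}
-\D u+\Big(u^2\star\frac{1}{4\pi|x|}\Big)u=\mu|u|^{p-1}u,\qquad x\in\R^3,\quad \mu>0,
\end{equation}
is the zero frequency case of a local approximation of the Hartree-Fock model. It
combines a repulsive Coulomb term with an attractive power. Its variational
theory was started by Ruiz \cite{R} and by Ianni and Ruiz \cite{IR}, and it
arises as a limit of problems with positive frequency, see \cite{R,LM}.

Let us write
$$A(u)=\int|\nabla u|^2,\qquad B(u)=\iint\frac{u^2(x)u^2(y)}{4\pi|x-y|}\,dx\,dy,
\qquad P_p(u)=\int|u|^{p+1}.$$
By a solution of \eqref{eq} we mean a critical point of
$$I_\mu(u)=\frac12A(u)+\frac14B(u)-\frac{\mu}{p+1}P_p(u)$$
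in the space $E=\{u\in D^{1,2}(\R^3):B(u)<+\infty\}$. This space embeds in
$L^{p+1}(\R^3)$ exactly when $2\le p\le5$, see \cite{R}. For such $p$ we define
$$R_p(u)=\frac{A(u)^{\frac{5p-7}{6}}B(u)^{\frac{5-p}{6}}}{P_p(u)},
\qquad m_p=\inf_{E\setminus\{0\}}R_p .$$
The quotient $R_p$ is invariant under translations, dilations and multiplication
by constants. A \emph{ground state} is a solution of \eqref{eq} that minimizes
$R_p$. For $2<p<5$ these are the nontrivial solutions of least energy (Lemma
\ref{basic}).

The main theorem of \cite{IR} gives a ground state for every $p\in(2,5)$. Two
questions are left open there: whether a minimizer exists for $p=2$, and whether
ground states are radial. The existence theorem was later extended to large
families of Coulomb-Sobolev inequalities by Bellazzini, Frank and Visciglia
\cite{BFV}, by Mercuri, Moroz and Van Schaftingen \cite{MMV}, and in
\cite{BGMMV}. These extensions exclude the endpoint that corresponds to $p=2$,
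which is the inequality of Lions \cite{L87}
\begin{equation}\label{lions}
m_2\int|u|^3\le A(u)^{1/2}B(u)^{1/2}.
\end{equation}
For $p=2$ equation \eqref{eq} is invariant under $u\mapsto t^2u(t\,\cdot)$, and
$\mu$ plays the role of an eigenvalue. This eigenvalue problem has been studied
among radial functions, see \cite{IR,MMV,MP,MMP}.

After some preliminaries in Section 2, we answer the first question in Section 3.

\begin{theorem}\label{teo1}
Let $p=2$ and $\mu_*=3m_2/\sqrt2$. Then $m_2$ is attained. Equation \eqref{eq}
has a positive ground state for $\mu=\mu_*$, and it has no nontrivial solution
for $\mu<\mu_*$.
\end{theorem}

This completes the range of existence: $m_p$ is attained if and only if
$2\le p<5$. Indeed, $R_5$ is a power of the Sobolev quotient, whose minimizers have
infinite Coulomb energy.

The difficulty at $p=2$ is that splitting costs nothing. Many distant copies of
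a function have almost the same quotient as a single copy, so minimizing
sequences can vanish. We select a special minimizing sequence, whose terms cannot
be improved by cutting them in two. Cutting along all planes then bounds their
$L^2$ norms, and this rules out vanishing. The averaging over planes is an idea of
Frank, Killip and Nam \cite{FKN} for the liquid drop model. It was used with
smooth cut-offs for the Thomas-Fermi-Dirac-von Weizs\"acker model in \cite{FNV}.
The analogue of Theorem \ref{teo1} for liquid drops is due to Frank and Lieb
\cite{FL}.

Section 4 deals with the second question. Radial symmetry is listed as an open
problem in \cite{MMV,BGMMV}, and uniqueness in \cite{MMV}. Symmetrization does
not apply directly, because it increases $B$. To our knowledge neither property
was known for any value of $p$.

\begin{theorem}\label{teo2}
There exists $p_0\in(2,5)$ such that, for all $p\in(p_0,5)$ and $\mu>0$, equation
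\eqref{eq} has exactly one ground state up to translations and sign. It is
radially symmetric about some point.
\end{theorem}

In particular, for $p>p_0$ the radial and the unconstrained ground states of
\cite{IR} coincide. Perturbation arguments have given symmetry for the problem
with small prescribed mass \cite{GPV,WS}, where the limit is the subcritical
Schr\"odinger equation. Here the limit is the optimizer of the Sobolev inequality.
It does not belong to $E$, and it is degenerate under dilations. As usual in
slightly subcritical problems (see \cite{Rey}), its scale is fixed by the
Pohozaev identity. To exploit this we estimate the Coulomb energy of the tail by
a convexity argument.

One would like Theorem \ref{teo2} to hold for all $p\in[2,5)$, up to the scaling
invariance when $p=2$. We have not been able to prove or disprove this, and our
$p_0$ is not explicit.

Section 5 concerns the behavior at infinity. For $p>2$, decay like
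$e^{-c\sqrt{|x|}}$ was proved in \cite{IR} for radial solutions, and in
\cite{BJL} for all solutions by an argument of Dupaigne. The same decay for $p=2$
was conjectured in \cite{IR}. We prove it for ground states and for radial
solutions.

\section{Preliminaries}

We set $Gf=\frac1{4\pi|x|}\star f$, $\phi_u=G(u^2)$ and $D(f,g)=\int f\,Gg$. The
form $D$ is nonnegative, it is continuous on $L^{6/5}$, and
$B(u)=D(u^2,u^2)=\|\nabla\phi_u\|_2^2$. We denote by $S$ the best constant in
$S\|u\|_6^2\le A(u)$. For radial functions we use the standard formulas
\begin{equation}\label{radial}
Gf(r)=\int_0^\infty\frac{s^2f(s)}{\max\{r,s\}}\,ds,\qquad
|u(r)|\le r^{-1/2}A(u)^{1/2}.
\end{equation}
The following facts are taken from \cite{R} and \cite[Section 2]{IR}.

\begin{proposition}\label{known}
$E$ is a Banach space that contains $H^1(\R^3)$, and $C_0^\infty(\R^3)$ is dense
in $E$. The functionals $A$, $B$ and $P_p$, $2\le p\le5$, are $C^1$ on $E$, and
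$m_2\ge1$. Every solution $u\in E\cap H^2_{loc}$ of \eqref{eq} satisfies the
Pohozaev identity
$$\frac12A(u)+\frac54B(u)=\frac{3\mu}{p+1}P_p(u).$$
\end{proposition}

Let $u$ be a solution with $2\le p<5$. Then $u^+$ and $u^-$ are subsolutions for
$-\D-\mu|u|^{p-1}$, and $|u|^{p-1}\in L^{6/(p-1)}$ with $6/(p-1)>3/2$. The local
bound for subsolutions \cite[Theorem 4.1]{HL} gives
\begin{equation}\label{sup}
|u(x)|^2\le C\int_{|y-x|<1}u^2(y)\,dy ,
\end{equation}
with $C$ independent of $x$. Hence $u\to0$ at infinity, and $u\in C^2$ by
elliptic regularity.

\begin{lemma}\label{basic}
Let $2\le p<5$ and $\kappa_p=\frac{2(5-p)}{5p-7}$.
\begin{enumerate}
\item Every nontrivial solution of \eqref{eq} satisfies
\begin{equation}\label{ident}
\begin{gathered}
B(u)=\kappa_pA(u),\qquad I_\mu(u)=\frac{2(p-2)}{5p-7}A(u),\\
R_p(u)=\frac{\mu\,\kappa_p^{(5-p)/6}}{1+\kappa_p}\,A(u)^{\frac{2(p-2)}3}.
\end{gathered}
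\end{equation}
\item Ground states are either positive or negative.
\item If $p>2$, the ground states are the nontrivial solutions of least energy.
\end{enumerate}
\end{lemma}

\begin{proof}
Testing the equation with $u$ gives $A+B=\mu P_p$. Together with the Pohozaev
identity this yields (1).

A minimizer of $R_p$ solves
\begin{equation}\label{EL}
-\D u+\kappa_p\frac{A(u)}{B(u)}\,\phi_uu=(1+\kappa_p)\frac{A(u)}{P_p(u)}|u|^{p-1}u .
\end{equation}
If $u$ is a ground state, then $|u|$ is a minimizer with the same values of $A$,
$B$ and $P_p$. So $|u|$ also solves \eqref{eq}, and $|u|>0$ by the strong maximum
principle. This proves (2).

For $2<p<5$ the infimum $m_p$ is attained \cite[Theorem 2]{MMV}. Since $p\ne2$,
a change $u\mapsto\alpha u(\beta\,\cdot)$ turns \eqref{EL} into \eqref{eq}. Now
(3) follows from \eqref{ident}, because $I_\mu(u)$ and $R_p(u)$ both increase
with $A(u)$.
\end{proof}

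\begin{lemma}\label{limit}
$m_p\to S^3$ as $p\to5$.
\end{lemma}

\begin{proof}
With $\theta=(p-2)/3$, H\"older's inequality gives
$R_p\ge R_2^{1-\theta}R_5^{\theta}\ge S^{p-2}$. Conversely,
$\limsup m_p\le R_5(u)$ for each nonzero $u\in C_0^\infty$, and the infimum of
these values is $S^3$.
\end{proof}

The last lemma of this section expresses the convexity of the Coulomb term.

\begin{lemma}\label{form}
Given $v,w\in E$, let $\bar v=(v+w)/2$, $\bar\phi=(\phi_v+\phi_w)/2$ and
$$b(f,g)=\int\bar\phi fg+2D(\bar vf,\bar vg),\qquad f,g\in E .$$
Then, for all $f\in E$,
\begin{gather*}
\int\bar\phi f^2\le b(f,f)\le3\int\bar\phi f^2,\qquad
\int(\phi_vv-\phi_ww)f=b(v-w,f),\\
\big(B(v)^{1/2}-B(w)^{1/2}\big)^2\le2\,b(v-w,v-w).
\end{gather*}
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality,
$0\le D(\bar vf,\bar vf)\le\int\phi_{\bar v}f^2\le\int\bar\phi f^2$. Next,
$$\phi_vv-\phi_ww=\bar\phi(v-w)+\bar v(\phi_v-\phi_w),\qquad
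\phi_v-\phi_w=2G(\bar v(v-w)).$$
This gives the identity. It also gives
$\|\nabla(\phi_v-\phi_w)\|_2^2\le2b(v-w,v-w)$, and the last assertion follows
from the triangle inequality.
\end{proof}

\section{Ground states in the case $p=2$}

In this section $p=2$, and we write $J=\frac12A+\frac14B$. Minimizing over the
multiples of $u$, we find
\begin{equation}\label{mustar}
\inf_{E\setminus\{0\}}\frac{3J}{P_2}=\frac{3}{\sqrt2}\,m_2=\mu_* .
\end{equation}
In particular $I_{\mu_*}\ge0$ on $E$. The quotient $J/P_2$ is invariant under
$u\mapsto t^2u(t\,\cdot)$.

We study functions $u\in E$, $u\ge0$, such that for some $\nu>0$
\begin{equation}\label{cutprop}
I_\nu(u)=0\le I_\nu(\chi u)\quad\mbox{for all Lipschitz }
\chi:\R^3\to[0,1]\mbox{ with }\chi u\in E .
\end{equation}

\begin{lemma}\label{cut}
Assume \eqref{cutprop}. Let $\vartheta:\R^3\to[0,\pi/2]$ be Lipschitz, with
$u\nabla\vartheta\in L^2$. Then
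$$D(u^2\cos^2\vartheta,\,u^2\sin^2\vartheta)\le
\int|\nabla\vartheta|^2u^2+\nu\int_{\{0<\vartheta<\pi/2\}}u^3 .$$
\end{lemma}

\begin{proof}
The functions $u\cos\vartheta$ and $u\sin\vartheta$ belong to $E$. Therefore
\begin{align*}
0&\le I_\nu(u\cos\vartheta)+I_\nu(u\sin\vartheta)-I_\nu(u)\\
&=\frac12\int|\nabla\vartheta|^2u^2-\frac12D(u^2\cos^2\vartheta,u^2\sin^2\vartheta)
+\frac\nu3\int(1-\cos^3\vartheta-\sin^3\vartheta)u^3 .
\end{align*}
The factor $1-\cos^3\vartheta-\sin^3\vartheta$ is at most $1$, and it vanishes
where $\vartheta\in\{0,\pi/2\}$.
\end{proof}

From now on $\Theta(s)=\frac\pi2\min\{s^+,1\}$. The next estimate is the main
point of the section.

\begin{proposition}\label{mass}
There is a universal constant $K$ such that every $u\in H^1(\R^3)$, $u\ge0$,
satisfying \eqref{cutprop} obeys
$$\Big(\int u^2\Big)^3\le K\nu\int u^3 .$$
\end{proposition}

\begin{proof}
Let $M=\int u^2$, which we may assume positive. Fix $L>0$ and a unit vector $e$.
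We apply Lemma \ref{cut} to $\vartheta_t(x)=\Theta((x\cdot e-t)/L)$ and integrate
over $t\in\R$. The right-hand side gives
$$\frac{\pi^2}{4L}M+\nu L\int u^3 .$$
For the left-hand side put $f_t=\sin^2\vartheta_t$. Since $f_t(x)$ is a
nondecreasing function of $x\cdot e-t$ that goes from $0$ to $1$,
$$\int_\R(1-f_t(x))f_t(y)\,dt\ge\int_\R(f_t(y)-f_t(x))^+dt=((y-x)\cdot e)^+ .$$
The mean of $((y-x)\cdot e)^+$ over the unit sphere is $|x-y|/4$, which cancels
the Coulomb kernel. After averaging in $e$ we obtain
$$\frac{M^2}{16\pi}\le\frac{\pi^2}{4L}M+\nu L\int u^3 .$$
The choice $L=8\pi^3/M$ gives the result with $K=256\pi^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
{\bf Step 1.} We select a minimizing sequence. Let $\Omega_n=\{|x|<n\}$ and
$$\mathcal K_n=\{u\in H^1_0(\Omega_n):0\le u\le1\},\qquad
\nu_n=\inf_{\mathcal K_n\setminus\{0\}}\frac{3J}{P_2}.$$
On $\mathcal K_n$ we have $P_2\le|\Omega_n|$ and $P_2^{2/3}\le C_nA$. Along a
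minimizing sequence for $\nu_n$ we also have $A\le CP_2$. Such a sequence is
therefore bounded in $H^1_0(\Omega_n)$, and $P_2$ stays away from zero. By
Rellich's theorem and Fatou's lemma, $\nu_n$ is attained at some
$w_n\in\mathcal K_n$.

Clearly $\nu_n$ is nonincreasing and $\nu_n\ge\mu_*$. If $u\in C_0^\infty$, then
$t^2|u|(t\,\cdot)\in\mathcal K_n$ for $t$ small and $n$ large. By density and
\eqref{mustar}, $\nu_n\to\mu_*$.

\medskip
{\bf Step 2.} The set $\mathcal K_n$ is stable under multiplication by Lipschitz
functions with values in $[0,1]$. Hence $w_n$ satisfies \eqref{cutprop} with
$\nu=\nu_n$, and Proposition \ref{mass} applies. Let $u_n=t_n^2w_n(t_n\,\cdot)$,
with $t_n$ chosen so that $P_2(u_n)=1$. The inequality of Proposition \ref{mass}
is invariant under this scaling. Thus
$$\Big(\int u_n^2\Big)^3\le K\nu_n,\qquad A(u_n)\le\frac23\nu_n,\qquad
I_{\mu_*}(u_n)=\frac{\nu_n-\mu_*}{3}\to0 .$$
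So $\{u_n\}$ is bounded in $H^1(\R^3)$ and does not tend to zero in $L^3$. By
Lions' vanishing lemma \cite[Lemma I.1]{L84}, after translations and along a
subsequence, $u_n\to u$ weakly in $H^1$ and almost everywhere, with $u\ge0$ and
$u\ne0$.

\medskip
{\bf Step 3.} Let $z_n=u_n-u$. We claim that
\begin{equation}\label{split}
I_{\mu_*}(u_n)=I_{\mu_*}(u)+I_{\mu_*}(z_n)+o(1).
\end{equation}
The term $A$ splits by weak convergence, and $P_2$ by the Brezis-Lieb lemma. For
$B$, note that $z_n$ is bounded in $L^{12/5}$ and tends to zero in
$L^{12/5}_{loc}$. Hence $uz_n\to0$ and $z_n^2\rightharpoonup0$ in $L^{6/5}$. Since
$u_n^2=u^2+2uz_n+z_n^2$, we get $B(u_n)=B(u)+B(z_n)+o(1)$. This proves
\eqref{split}.

Both terms on the right of \eqref{split} are nonnegative, so $I_{\mu_*}(u)=0$.
Thus $u$ is a global minimum of $I_{\mu_*}$, and it solves \eqref{eq} with
$\mu=\mu_*$. Finally, \eqref{ident} shows that every nontrivial solution with
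$p=2$ satisfies $R_2=\sqrt2\mu/3$. It follows that $R_2(u)=m_2$, and that there is
no nontrivial solution for $\mu<\mu_*$. Positivity comes from Lemma \ref{basic}.
\end{proof}

\begin{remark}\label{rem}
The last argument shows that, for $p=2$, the ground states are exactly the
nontrivial solutions with $\mu=\mu_*$. The positive ones satisfy \eqref{cutprop}
with $\nu=\mu_*$. By \eqref{mustar}, the minimum of $J$ on
$\{u\in E:\int|u|^3=1\}$ exists, which is the form in which the question is posed
in \cite[Section 5]{IR}.
\end{remark}

\section{The case $p$ close to $5$; proof of Theorem \ref{teo2}}

Since $p\neq2$, the scaling $t^2u(t\,\cdot)$ allows us to take $\mu=1$. Let
$$W=(1+|x|^2/3)^{-1/2},\qquad Z_0=x\cdot\nabla W+\tfrac12W,\qquad
Z_j=\partial_jW\quad(j=1,2,3).$$
Then $-\D W=W^5$ and $A(W)=\int W^6=S^{3/2}$. We use two classical results.
\begin{itemize}
\item A nonnegative minimizing sequence for the Sobolev quotient has a
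subsequence that converges to $W$ in $D^{1,2}$, after translations, dilations and
multiplication by positive constants \cite{T,L85}.
\item The solutions of $-\D Z=5W^4Z$ in $D^{1,2}$ are the linear combinations of
$Z_0,\dots,Z_3$, see \cite{Rey,BE}.
\end{itemize}

Let $p_n\to5$ with $p_n<5$. We call a sequence of positive functions $v_n\in E$
\emph{normalized} if, for some $\e_n>0$,
\begin{gather}
-\D v_n+\e_n\phi_{v_n}v_n=v_n^{p_n},\label{n1}\\
v_n\to W\mbox{ in }D^{1,2},\qquad v_n^{p_n-1}\to W^4\mbox{ in }L^{3/2},\label{n2}\\
\int\nabla v_n\cdot\nabla Z_j=0,\qquad j=0,1,2,3.\label{n3}
\end{gather}
The function $\sqrt{\e_n}\,v_n$ solves an equation of the form \eqref{eq}, and
$B(W)=+\infty$. So \eqref{ident} and Fatou's lemma give
\begin{equation}\label{n4}
\e_nB(v_n)=\kappa_{p_n}A(v_n)\to0,\qquad B(v_n)\to+\infty .
\end{equation}
In the proofs below we often omit the index $n$.

\begin{proposition}\label{normal}
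Let $u_n$ be positive ground states with exponents $p_n\to5$. Along a
subsequence, there are $y_n\in\R^3$ and $\beta_n>0$ such that
$$v_n=\beta_n^{\frac2{p_n-1}}u_n(y_n+\beta_n\,\cdot)$$
is normalized, with $\e_n=\beta_n^{4(p_n-2)/(p_n-1)}$.
\end{proposition}

\begin{proof}
Equation \eqref{n1} holds for any $y_n$ and $\beta_n$. Define $q$ by
$q+1=\frac32(p-1)$, so that $q\in[2,5)$ for large $n$ and $q\to5$. By the
definition of $m_q$, by \eqref{ident} and since $R_p(u)=m_p$,
$$\int u^{\frac32(p-1)}\le\frac{\kappa_p^{(5-p)/4}A(u)^{p-2}}{m_q}
=\frac{\big((1+\kappa_p)m_p\big)^{3/2}}{m_q}.$$
The right-hand side tends to $S^{3/2}$ by Lemma \ref{limit}. Thus $V=u^{p-1}$
satisfies $\|V\|_{3/2}\le S+o(1)$. On the other hand, the equation gives
$$A(u)\le\int Vu^2\le\|V\|_{3/2}\|u\|_6^2\le S^{-1}\|V\|_{3/2}\,A(u).$$
Hence the ratios of all these terms tend to $1$. In particular $u_n$ is
minimizing for the Sobolev quotient. We choose $y_n$, $\beta_n$ and $\gamma_n>0$
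so that $\gamma_nv_n\to W$ in $D^{1,2}$.

The $L^{3/2}$ norm of $v^{p-1}$ equals that of $V$, so it tends to
$S=\|W^4\|_{3/2}$. The chain of inequalities above also shows that
$\int v^{p-1}W^2\to S^{3/2}$. By the equality case of H\"older's inequality,
$W^4$ is the only possible weak limit of $v^{p-1}$ in $L^{3/2}$. The norms
converge, so the convergence is strong. Along a subsequence, both $v_n$ and
$\gamma_nv_n$ tend to $W$ almost everywhere. Hence $\gamma_n\to1$, and \eqref{n2}
holds.

Finally, consider the functions
$$(y,\beta)\mapsto\int\nabla v_n\cdot\nabla\Big[\beta^{-1/2}W\Big(\frac{\cdot-y}{\beta}\Big)\Big].$$
They converge uniformly to a function with a strict maximum at $(0,1)$. So they
have local maxima at points tending to $(0,1)$. We modify $y_n$ and $\beta_n$ by
the corresponding translation and dilation. This preserves \eqref{n2}, and the
vanishing of the derivatives gives \eqref{n3}.
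\end{proof}

\begin{lemma}\label{compare}
Let $v_n$ and $\tilde v_n$ be normalized sequences with the same exponents $p_n$
and with parameters $\e_n\ge\tilde\e_n$. Put $\eta_n=\e_n/\tilde\e_n-1$. Then, for
every $\theta>0$,
$$\|\nabla(v_n-\tilde v_n)\|_2\le\theta\,\eta_n\quad\mbox{for all large }n.$$
\end{lemma}

\begin{proof}
Let $U=v-\tilde v$, and suppose that $\|\nabla U\|_2>\theta\eta$ along a
subsequence. Then $U\ne0$, and $\eta\to0$ by \eqref{n2}. Let $b$ be the form of
Lemma \ref{form} associated with $v$ and $\tilde v$, and set
$\|f\|_*^2=A(f)+\e\,b(f,f)$. Subtracting the two equations, we get for $f\in E$
\begin{equation}\label{diff}
\int\nabla U\cdot\nabla f+\e\,b(U,f)=\int c\,Uf-\eta\,\tilde\e\int\phi_{\tilde v}\tilde vf .
\end{equation}
Here $c=p\int_0^1(\tilde v+tU)^{p-1}dt$. Since $c/p$ lies between $v^{p-1}$ and
$\tilde v^{p-1}$, we have $c\to5W^4$ in $L^{3/2}$. Moreover, by \eqref{n4},
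$$\Big|\tilde\e\int\phi_{\tilde v}\tilde vf\Big|\le
\big(\tilde\e B(\tilde v)\big)^{1/2}\Big(2\e\int\bar\phi f^2\Big)^{1/2}\le o(1)\|f\|_* .$$
Let $Z=U/\|U\|_*$. Along a subsequence, $Z\rightharpoonup Z_\infty$ in $D^{1,2}$.
As $\eta\le\|U\|_*/\theta$, equation \eqref{diff} becomes
$$\int\nabla Z\cdot\nabla f+\e\,b(Z,f)=\int c\,Zf+o(1)\|f\|_* .$$
Taking $f=Z$ gives $5\int W^4Z_\infty^2=1$, so $Z_\infty\neq0$.

Now fix $f\in C_0^\infty$. By Lemma \ref{form}, \eqref{n4} and $\eta\to0$,
$$\e\,b(f,f)\le C_f\,\e\big(B(v)^{1/2}+B(\tilde v)^{1/2}\big)\to0 .$$
Since $\e\,b(Z,Z)\le1$, it follows that $\e\,b(Z,f)\to0$. Therefore
$-\D Z_\infty=5W^4Z_\infty$. But $Z_\infty$ is orthogonal to $Z_0,\dots,Z_3$ by
\eqref{n3}. Hence $Z_\infty=0$, a contradiction.
\end{proof}

\begin{corollary}\label{sym}
If $v_n$ is normalized, then $v_n$ is radial for all large $n$.
\end{corollary}

\begin{proof}
Otherwise there are orthogonal matrices $O_n$ with $v_n\circ O_n\ne v_n$ along a
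subsequence. The sequence $v_n\circ O_n$ is normalized with the same $\e_n$. This
contradicts Lemma \ref{compare}.
\end{proof}

For uniqueness we need two pointwise bounds.

\begin{lemma}\label{point}
If $v_n$ is normalized, then for all large $n$
$$v_n(x)\le\frac{C}{1+|x|},\qquad\|\phi_{v_n}\|_\infty\le C\log B(v_n).$$
\end{lemma}

\begin{proof}
We may assume that $v$ is radial and that $p\ge9/2$. By \eqref{n1} and the
maximum principle, $v\le G(v^p)$.

Fix $\gamma\in(0,1)$, and let $X_\gamma$ be the space of functions with
$\sup|x|^\gamma|f(x)|<+\infty$. For a radial $V\ge0$, \eqref{radial} and
H\"older's inequality in $L^{3/2}(ds/s)$ give
$$r^\gamma G(V|x|^{-\gamma})(r)=\int_0^\infty s^2V(s)
\min\Big\{\Big(\frac sr\Big)^{1-\gamma},\Big(\frac rs\Big)^{\gamma}\Big\}\frac{ds}s
\le C_\gamma\|V\|_{3/2}.$$
So the operator $f\mapsto G(Vf)$ has norm at most $C_\gamma\|V\|_{3/2}$ on
$X_\gamma$. On $L^6$ its norm is at most $S^{-1}\|V\|_{3/2}$.

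Write $v^{p-1}=V_1+V_2$, where $V_1=\min\{v^{p-1},k\}$ for $|x|<k$ and $V_1=0$
elsewhere. By \eqref{n2} we can fix $k$ so that, for large $n$, the operator
$\mathcal Tf=G(V_2f)$ has norm at most $1/2$ on $X_\gamma$ and on $L^6$. Since $v$
is bounded in $L^6$, we have $G(V_1v)\le C/(1+|x|)$. Iterating the inequality
$v\le G(V_1v)+\mathcal Tv$, we find
$$v\le\sum_{i\ge0}\mathcal T^iG(V_1v)\le C|x|^{-\gamma}.$$
The choices $\gamma=1/5$ and $\gamma=9/10$ give
$v^p\le C\min\{|x|^{-1},|x|^{-4}\}$. Hence $v\le G(v^p)\le C/(1+|x|)$.

By \eqref{radial}, for every $\rho>0$,
$$\|\phi_v\|_\infty=\int_0^\infty sv^2\,ds\le\int_0^\rho sv^2\,ds+\phi_v(\rho)
\le C\log(1+\rho)+\rho^{-1/2}B(v)^{1/2}.$$
We conclude by taking $\rho=B(v)$, which tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
Ground states exist by \cite{IR}, and they have constant sign. By Proposition
\ref{normal} and Corollary \ref{sym}, they are radial about some point when $p$ is
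close to $5$.

Suppose that for some $p_n\to5$ there are two positive ground states that are not
translates of each other. Let $v_n$ and $\tilde v_n$ be the normalized sequences
given by Proposition \ref{normal}, ordered so that $\e_n\ge\tilde\e_n$. We take
$n$ large, so that both are radial and $p\ge9/2$. If $\eta=\e/\tilde\e-1$
vanishes, then $\beta=\tilde\beta$, and $v=\tilde v$ by Lemma \ref{compare}. This
is excluded, so $\eta>0$. Put
$$d=\|\nabla(v-\tilde v)\|_2,\qquad\delta=\min\{\eta,1\}.$$
By \eqref{n2} and Lemma \ref{compare}, $d=o(\delta)$. We will rescale $\tilde v$
so that it has the same parameter $\e$ as $v$, and then compare the Coulomb
energies in two ways.

\medskip
{\bf Step 1.} By \eqref{radial} and Lemma \ref{point},
\begin{equation}\label{source}
|v^p-\tilde v^p|\le Cd\,|x|^{-1/2}(1+|x|)^{-7/2}.
\end{equation}
The right-hand side is integrable, and $\int\tilde v^p\to\int W^5$. Hence
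$\sigma=\int v^p\big/\int\tilde v^p$ satisfies $\sigma=1+O(d)$. Define
$$\tau=\sigma\sqrt{1+\eta},\qquad w(x)=\sigma\tau\,\tilde v(\tau x).$$
Then $\phi_w=\sigma^2\phi_{\tilde v}(\tau\,\cdot)$,
$B(w)=\sigma^4\tau^{-1}B(\tilde v)$, and
$$-\D w+\e\phi_ww=g,\qquad g(x)=\sigma\tau^3\tilde v^p(\tau x).$$
By \eqref{n4},
\begin{equation}\label{ratio}
\frac{B(\tilde v)}{B(v)}=(1+\eta)\frac{A(\tilde v)}{A(v)}=(1+\eta)(1+O(d)).
\end{equation}
Thus $B(w)/B(v)=\sqrt{1+\eta}\,(1+O(d))$. Now $1-(1+\eta)^{-1/4}$ is comparable
to $\delta$, and $d=o(\delta)$. So there is $c_0>0$ such that, for large $n$,
\begin{equation}\label{lower}
\big(B(w)^{1/2}-B(v)^{1/2}\big)^2\ge c_0\,\delta^2\sqrt{1+\eta}\;B(v).
\end{equation}

\medskip
{\bf Step 2.} We claim that $h=G(v^p-g)$ satisfies
\begin{equation}\label{h}
\|h\|_2\le C\delta .
\end{equation}
Let $f=v^p-\sigma\tilde v^p$ and $H=G(\tilde v^p)$, so that
$h=Gf+\sigma\,(H-\tau H(\tau\,\cdot))$. The function $f$ is radial, has integral
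zero, and satisfies the bound in \eqref{source}. By \eqref{radial},
$$|Gf(r)|=\frac1r\Big|\int_r^\infty s(s-r)f(s)\,ds\Big|\le\frac{Cd}{r(1+r)}.$$
Hence $\|Gf\|_2\le Cd$. Again by \eqref{radial},
$$0\le\frac{\partial}{\partial t}\big(tH(tr)\big)=\int_{tr}^\infty s\,\tilde v^p\,ds
\le\frac{C}{(1+tr)^2}.$$
The $L^2(\R^3)$ norm of the last function is $Ct^{-3/2}$. Integrating in $t$, we
obtain
$$\|H-\tau H(\tau\,\cdot)\|_2\le C|1-\tau^{-1/2}|\le C\delta .$$
This proves \eqref{h}. Since $v^p-g\in L^{6/5}$, we also have $h\in H^1\subset E$.

\medskip
{\bf Step 3.} Let $Y=v-w$, and let $b$ now be the form of Lemma \ref{form}
associated with $v$ and $w$. We subtract the equations for $v$ and $w$ and test
with $Y-h$. This gives
$$A(Y-h)+\e\,b(Y,Y)=\e\,b(Y,h),$$
so $b(Y,Y)\le b(h,h)$ by the Cauchy-Schwarz inequality. Lemma \ref{form} then
yields
$$\big(B(w)^{1/2}-B(v)^{1/2}\big)^2\le3\|\phi_v+\phi_w\|_\infty\|h\|_2^2 .$$
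By Lemma \ref{point}, \eqref{ratio} and \eqref{h}, the right-hand side is at most
$C\delta^2\log\big((1+\eta)B(v)\big)$. We compare with \eqref{lower} and divide by
$\delta^2>0$:
$$\sqrt{1+\eta}\;B(v)\le C\log\big((1+\eta)B(v)\big).$$
This is impossible, because $B(v)\to+\infty$.
\end{proof}

\begin{remark}
The symmetry proof depends on the closeness to $W$, and it gives no information
for $2\le p\le p_0$. In particular, we do not know whether the ground states of
Theorem \ref{teo1} are radial. For the liquid drop model, the corresponding
question has recently been answered in the affirmative by Chodosh and Gianocca
\cite{CG}.
\end{remark}

\section{Decay estimates}

We return to $p=2$. For $p>2$, the bound $|u|\le C\phi_u$ at infinity makes
$|u|^{p-1}$ negligible with respect to $\phi_u$. For $p=2$ this bound is not
enough, and for ground states we use Lemma \ref{cut} instead.

\begin{theorem}\label{teo3}
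Let $p=2$, and let $u$ be a nontrivial solution of \eqref{eq} that is either a
ground state or radial. Then $Q=\frac1{4\pi}\int u^2$ is finite, and for large
$|x|$
$$|u(x)|\le C\,|x|^{-3/4}e^{-2\sqrt{Q|x|}}.$$
If $u$ is a ground state, the reverse inequality holds with a smaller positive
constant.
\end{theorem}

\begin{proof}
We first show, in each of the two cases, that
\begin{equation}\label{rapid}
u(x)=O(|x|^{-k})\quad\mbox{for every }k>0 .
\end{equation}

{\bf Step 1.} Let $u$ be a positive ground state, and let
$T(\rho)=\int_{|x|>\rho}u^2/|x|$. This is finite because $\phi_u(0)$ is finite.
Fix $L\ge1$. By Remark \ref{rem}, Lemma \ref{cut} applies to
$\vartheta(x)=\Theta((|x|-\rho)/L)$. Put $a=\frac1{8\pi}\int_{|x|<1}u^2$. Since
$u\to0$ at infinity, for all large $\rho$ we get
\begin{align*}
a\,T(\rho+L)&\le\Big(\frac{\pi^2}{4L^2}+\mu_*\sup_{|x|>\rho}u\Big)
\int_{\rho<|x|<\rho+L}u^2\\
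&\le\frac{6\rho}{L^2}\big(T(\rho)-T(\rho+L)\big).
\end{align*}
Given $k$, we choose $L$ with $aL>6k$. For large $\rho$ we then have
$(1+L/\rho)^k\le1+aL^2/(6\rho)$, and therefore
$$(\rho+L)^kT(\rho+L)\le\rho^kT(\rho).$$
As $T$ is nonincreasing, $T(\rho)=O(\rho^{-k})$. Since $k$ is arbitrary,
\eqref{rapid} follows from \eqref{sup}.

\medskip
{\bf Step 2.} Let $u$ be radial. We have $-\D(\pm u-\mu\phi_u)\le0$ where
$\pm u>0$. Testing with $(\pm u-\mu\phi_u)^+$ gives $|u|\le\mu\phi_u$, as in
\cite[Section 6]{IR}. By \eqref{radial}, $\phi_u$ is nonincreasing and $r\phi_u$
is nondecreasing. In particular $\phi_u\ge c/r$ for $r\ge1$.

Fix a large $r$, and put $\ell=\phi_u(r)^{-1/2}\le C\sqrt r$ and
$\lambda=|u(r)|/\phi_u(r)\le\mu$. For $r/2\le|x|\le2r$ we have
$|u|\le C\ell^{-2}$ and $|\D u|\le C\ell^{-4}$. The interior gradient estimate in
balls of radius $\ell$ gives $|u'|\le C\ell^{-3}$ on $[r-\ell,r]$. Hence
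$|u|\ge\lambda\ell^{-2}/2$ on $[r-c\lambda\ell,r]$, and
$$\ell^{-2}=\phi_u(r)\ge\frac1r\int_0^rs^2u^2\,ds\ge c\,\lambda^3\ell^{-3}r .$$
So $\lambda^3\le C\ell/r\to0$ as $r\to+\infty$. It follows that
$\phi_u-\mu|u|\ge c/|x|$ for large $|x|$. Comparison with a multiple of
$e^{-\sqrt{c|x|}}$, which is a supersolution for $-\D+c/|x|$, proves
\eqref{rapid}.

\medskip
{\bf Step 3.} By \eqref{rapid}, $Q$ is finite and $-\D u+Vu=0$, where
$$V=\phi_u-\mu|u|=\frac Q{|x|}+O(|x|^{-2}).$$
For $s\in\R$ let $h_s(r)=r^{-3/4}\exp(-2\sqrt{Qr}+sr^{-1/2})$. A direct
computation gives
$$\frac{\D h_s}{h_s}=\frac Qr+\frac{s\sqrt Q-3/16}{r^2}+O(r^{-5/2}).$$
Fix $s$ large. Outside a large ball $V$ is positive, $h_{-s}$ is a supersolution
for $-\D+V$, and $h_s$ is a subsolution. All these functions tend to zero at
infinity. The maximum principle gives $|u|\le Ch_{-s}$ outside the ball, and also
$u\ge c\,h_s$ if $u$ is positive.
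\end{proof}

\begin{remark}
For $p=2$, the decay of nonradial solutions with $\mu>\mu_*$ remains open.
\end{remark}

\end{document}
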